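\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Extremal cumulants of hidden subset models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 60E15; Secondary: 62R01, 05A15, 60C05}
\keywords{Algebraic statistics, cumulants, binary data, hidden subset models,
Wick products, zigzag numbers}

\begin{abstract}
Sturmfels and Zwiernik showed that each higher cumulant of a hidden subset
model is a monomial times a cumulant of the mixing distribution. We expand
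the second factor in products of reflections and obtain a sharp quantitative
form of their theorem, valid for all mixtures of binary independence models.
This proves, for every even $n$, the conjecture of Bruno, Rota and Torney on
the largest joint cumulant of $n$ binary random variables, and it identifies
all maximizers. We also determine the maximum for all sufficiently large
odd $n$.
\end{abstract}

\maketitle

\section{Introduction}

The moments of binary random variables lie between $0$ and $1$. Their
cumulants are alternating sums over set partitions, and the range of these
sums is governed by cancellation. Bruno, Rota and Torney \cite{BRT} asked
for this range in 1999. The question reappeared in algebraic statistics when
Sturmfels and Zwiernik \cite{SZ} used cumulants as coordinates for models
with hidden variables. The algebraic side of their work has since been
developed much further, notably for secant and tangential varieties
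\cite{MOZ,Zw}. The present article is about the real, semialgebraic side.

Let $Y_1,\ldots,Y_n$ be bounded real random variables. For
$I\subseteq[n]=\{1,\ldots,n\}$ put $Y_I=\prod_{i\in I}Y_i$ and
$x^I=\prod_{i\in I}x_i$. All generating functions in $x$ are taken modulo
$\langle x_1^2,\ldots,x_n^2\rangle$. The \emph{cumulants} $k_I(Y)$ are
defined by
\begin{equation}\label{eq:mgf}
M(x)=\E\prod_{i=1}^n(1+x_iY_i),\qquad
\log M(x)=\sum_{I\subseteq[n]}k_I(Y)\,x^I .
\end{equation}
The cumulant $k_I(Y)$ is linear in each $Y_i$ with $i\in I$. For $|I|\ge2$
it does not change when constants are added to the $Y_i$. We write $k_I$
for the cumulants of an observed vector $X\in\{0,1\}^n$, which we regard as
a random subset of $[n]$.

A collection $A$ of subsets of $[n]$ specifies the \emph{hidden subset model}
$\mathcal M_A$. It consists of the distributions of $X$ with moment
generating function
\begin{equation}\label{eq:hsm}
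\sum_{J\in A}t_J\prod_{i\notin J}(1+a_i^{(0)}x_i)\prod_{i\in J}(1+a_i^{(1)}x_i),
\end{equation}
where $t$ is a probability distribution on $A$ and
$a_i^{(0)},a_i^{(1)}\in[0,1]$. Put $b_i=a_i^{(1)}-a_i^{(0)}$. The main
theorem on these models \cite[Theorem 5.1]{SZ} says that
\begin{equation}\label{eq:SZ}
k_I=k_I^{(t)}\prod_{i\in I}b_i\qquad\text{for }|I|\ge2,
\end{equation}
where $k_I^{(t)}$ is the cumulant of $t$. It leaves open which values the
factor $k_I^{(t)}$ can take. Our answer involves the \emph{zigzag numbers}
$E_d=1,1,1,2,5,16,61,272,\ldots$, defined by
$\sec s+\tan s=\sum_{d\ge0}E_ds^d/d!$. We prove that
\begin{equation}\label{eq:intro}
|k_I|\;\le\;\frac{E_{|I|-1}}{2^{|I|}}\prod_{i\in I}|b_i| ,
\end{equation}
and we find all cases of equality. The constant is optimal when $|I|$ is
even or $|I|=3$, and it is asymptotically optimal for odd $|I|$.

Let $\mathbf k_n^*$ be the maximum of $|k_{[n]}|$ over all probability
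distributions on $\{0,1\}^n$. The conjecture of \cite{BRT}, restated as
\cite[Conjecture 7.4]{SZ}, predicts that for even $n$ it is attained by $n$
copies of one fair coin. In \cite{SZ} the value $\mathbf k_3^*=1/8$ was
obtained by semidefinite programming, and $\mathbf k_4^*=1/8$ was supported
by numerical optimization. The best general estimates that we know of are
due to Zhang \cite{Zh}. They assume only a finite $n$-th moment. For binary
variables with uniform margins they are of order $(n-1)!/(2.29\ldots)^n$,
and of order $(n-1)!/(2.63\ldots)^n$ if the joint distribution is symmetric.
We show that $\mathbf k_n^*\sim2(n-1)!/\pi^n$.

Section 2 derives an expansion of cumulants whose weights are positive and
sum to a zigzag number. Section 3 contains our main result,
Theorem~\ref{thm:main}, which refines \eqref{eq:SZ} and proves
\eqref{eq:intro} for arbitrary mixtures. In Section 4 we deduce the
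conjecture of Bruno, Rota and Torney. Section 5 treats odd $n$, for which
neither \cite{BRT} nor \cite{SZ} proposes a general value. There we show
that copies of one biased coin are optimal once $n$ is large. We use two
classical facts about zigzag numbers, both found in \cite{St}:
\begin{equation}\label{eq:zigzag}
\sum_{j=0}^{d}\binom dj E_jE_{d-j}=2E_{d+1}\quad(d\ge1),\qquad
E_d\sim 2\,d!\,(2/\pi)^{d+1}.
\end{equation}

\section{Wick products and reflections}

We work in the space of square-integrable random variables, with
$\langle f,g\rangle=\E fg$ and norm $\|\cdot\|$. Identities between random
variables hold almost surely. Consider the operators
$$
Qf=f-\E f,\qquad Sf=f-2\,\E f .
$$
Here $Q$ is an orthogonal projection and $S$ is an orthogonal reflection.
A bounded random variable also acts as an operator, by multiplication.
We call it a \emph{sign} if its values are $\pm1$, and a \emph{fair sign}
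if in addition its mean is zero. Multiplication by a sign is an isometry.

Define numbers $c_I$ and polynomials $W_I(y_1,\ldots,y_n)$ by
\begin{equation}\label{eq:wick}
\frac1{M(x)}=\sum_Ic_Ix^I,\qquad
W_I(y)=\sum_{B\subseteq I}y_B\,c_{I\setminus B},
\end{equation}
so that $\sum_IW_I(y)x^I=\prod_i(1+x_iy_i)/M(x)$. These are the multivariate
Appell polynomials, and the random variables $w_I=W_I(Y_1,\ldots,Y_n)$ are
the \emph{Wick products}; see e.g.\ \cite{AT}. With $Z=\sum_ix_iY_i$ we have
$M=\E e^Z$ and $\sum_Iw_Ix^I=e^Z/M$. Two standard properties are
\begin{equation}\label{eq:wickcum}
\E w_I=0\quad(I\ne\emptyset),\qquad
k_{I\cup i}(Y)=\langle Y_i,w_I\rangle\quad(i\notin I).
\end{equation}
The first holds because $\E e^Z/M=1$. For the second, let $M_0$ and $Z_0$
be obtained by setting $x_i=0$. Then
\begin{equation}\label{eq:split}
M=M_0+x_i\,\E[Y_ie^{Z_0}],
\end{equation}
so the coefficient of $x_i$ in $\log M$ is $\E[Y_ie^{Z_0}]/M_0$.

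For $I\neq\emptyset$, let $\OO(I)$ be the set of ordered partitions
$\sigma=(B_1,\ldots,B_r)$ of $I$ into blocks of odd size. To each $\sigma$
we attach a positive weight and a random variable:
$$
e(\sigma)=2^{1-|I|}\prod_{j=1}^rE_{|B_j|},\qquad
U_\sigma=(-1)^{(|I|-r)/2}\;Y_{B_1}S\,Y_{B_2}S\cdots S\,Y_{B_r}1 .
$$
In the last expression a product of operators is applied to the constant $1$.

\begin{thm}\label{thm:expansion}
For every nonempty $I\subseteq[n]$ we have
$$
w_I-c_I=\sum_{\sigma\in\OO(I)}e(\sigma)\,U_\sigma
\qquad\text{and}\qquad
\sum_{\sigma\in\OO(I)}e(\sigma)=E_{|I|}.
$$
Consequently, for $i\notin I$,
\begin{equation}\label{eq:expansion}
k_{I\cup i}(Y)=\sum_{\sigma\in\OO(I)}e(\sigma)\,\langle QY_i,U_\sigma\rangle .
\end{equation}
\end{thm}

\begin{proof}
Put $f=(e^Z-1)/M=\sum_{I\ne\emptyset}(w_I-c_I)x^I$, and let $S$ act on
coefficients. Since $\E f=1-1/M$, we have $2+Sf=(e^Z+1)/M$. In terms of the
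Cayley transform $T=(e^Z-1)/(e^Z+1)=\tanh(Z/2)$, this reads
$$
f=T\,(2+Sf).
$$
The series $T$ has no constant term, so iteration terminates and gives
$$
f=2\sum_{r\ge1}(TS)^{r-1}T\,1 .
$$
From $Z^m/m!=\sum_{|B|=m}Y_Bx^B$ we get
$$
T=\sum_{|B|\text{ odd}}(-1)^{(|B|-1)/2}\,2^{-|B|}E_{|B|}\,Y_B\,x^B .
$$
Comparing coefficients of $x^I$ proves the first identity. The sum of the
weights depends only on $|I|$, and its exponential generating function is
$$
2\sum_{r\ge1}\tan^r(s/2)=\frac{1+\tan(s/2)}{1-\tan(s/2)}-1=\sec s+\tan s-1 .
$$
This proves the second identity. Applying $Q$ to the first one gives
$w_I=\sum_\sigma e(\sigma)QU_\sigma$, and \eqref{eq:expansion} follows from
\eqref{eq:wickcum}.
\end{proof}

\begin{exmp}
The set $\OO(\{1,2,3\})$ consists of six orderings of singletons and one
partition with a single block. Hence
$$
k_{1234}(Y)=\frac14\sum_{\{h,j,l\}=\{1,2,3\}}\Cov(Y_4,\,Y_hSY_jSY_l1)
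-\frac12\Cov(Y_4,\,Y_1Y_2Y_3).
$$
If $|Y_i|\le1$ for all $i$, then each of the seven covariances lies in
$[-1,1]$, so $|k_{1234}(Y)|\le2$. With $Y_i=2X_i-1$ this already proves
$\mathbf k_4^*\le1/8$. \qed
\end{exmp}

In general, if all $|Y_i|\le1$ then $\|U_\sigma\|\le1$. For
$I\ne\emptyset$ the variable $w_I$ is orthogonal to the constants, so
$\|w_I\|^2+c_I^2\le E_{|I|}^2$. As $w_\emptyset=c_\emptyset=1$, we obtain
\begin{equation}\label{eq:wbound}
\|w_I\|\le E_{|I|}\quad\text{and}\quad|c_I|\le E_{|I|}
\qquad\text{for all }I\subseteq[n].
\end{equation}

To study equality we compare neighboring terms of the expansion. Suppose
that all $Y_i$ are signs and that $\sigma$ ends with three singletons
$\{h\},\{j\},\{l\}$. Let $\sigma'$ be obtained by merging these into one
block. Merging reverses the factor $(-1)^{(|I|-r)/2}$, so
$U_\sigma-U_{\sigma'}$ is the image under an isometry of
$$
SY_jSY_l1+Y_jY_l=2\,Q(Y_jY_l)-2\,(\E Y_l)\,S(Y_j).
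$$
It follows that
\begin{equation}\label{eq:merge}
2\,\|Q(Y_jY_l)\|\le\|U_\sigma-U_{\sigma'}\|+2\,|\E Y_l| .
\end{equation}

\begin{thm}\label{thm:bounded}
Let $n\ge2$ and let $Y_1,\ldots,Y_n$ take values in $[-1,1]$. Then
$$
|k_{[n]}(Y)|\le E_{n-1}\min_i\|QY_i\|\le E_{n-1}.
$$
We have $|k_{[n]}(Y)|=E_{n-1}$ if and only if all $Y_i$ are fair signs and
either
\begin{itemize}
\item[(a)] $n$ is even and each $Y_i$ equals $Y_1$ or $-Y_1$, or
\item[(b)] $n=3$ and $Y_1Y_2Y_3$ is constant.
\end{itemize}
\end{thm}

\begin{proof}
The inequality follows from \eqref{eq:expansion} with $I=[n]\setminus i$
and the Cauchy--Schwarz inequality. If $|k_{[n]}(Y)|=E_{n-1}$ then every
$Y_i$ has variance $1$, so it is a fair sign. For fair signs and
$n\in\{2,3\}$ we have $k_{[n]}(Y)=\E Y_{[n]}$ and $E_{n-1}=1$, which settles
these two cases.

Let $n\ge4$ and suppose that equality holds. Given $j\ne l$, choose two
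further indices $h,i$. Equality forces all $U_\sigma$ with
$\sigma\in\OO([n]\setminus i)$ to equal $\eps Y_i$, where $\eps=\pm1$ is the
sign of $k_{[n]}(Y)$. Take $\sigma$ ending with $\{h\},\{j\},\{l\}$. Then
\eqref{eq:merge} shows that $Y_jY_l$ is constant. Thus each $Y_i$ is $Y_1$
or $-Y_1$.

Finally, if all $Y_i$ equal one fair sign, then
$M=\cosh(x_1+\cdots+x_n)$ and $k_{[n]}(Y)=\tanh^{(n-1)}(0)$. This has
absolute value $E_{n-1}$ for even $n$, and it is zero for odd $n$.
Replacing $Y_i$ by $-Y_i$ does not affect the absolute value.
\end{proof}

\section{Hidden subset models}

We state our main result for any mixture of binary independence models.
Let $t$ be a probability distribution on a finite set $\Omega$ of hidden
classes, and let $a_i(\omega)$ be the probability that $X_i=1$ in the class
$\omega$. The moment generating function of $X$ is
\begin{equation}\label{eq:mixture}
\sum_{\omega\in\Omega}t_\omega\prod_{i=1}^n\bigl(1+a_i(\omega)x_i\bigr).
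\end{equation}
This includes all context-specific independence models of \cite[\S6]{SZ},
split or not. Write
$$
a_i=m_i+\tfrac12b_iY_i\qquad\text{with }m_i,b_i\in\mathbb R
\text{ and }Y_i:\Omega\to[-1,1].
$$
One can always take $b_i=\max a_i-\min a_i$. For the hidden subset model
\eqref{eq:hsm} we take $\Omega=A$ and $b_i=a_i^{(1)}-a_i^{(0)}$, with
$Y_i(J)=1$ if $i\in J$ and $Y_i(J)=-1$ otherwise. We view the $Y_i$ as
random variables on $(\Omega,t)$.

\begin{thm}\label{thm:main}
Let $|I|\ge2$ and $i\in I$. The cumulants of the mixture \eqref{eq:mixture}
satisfy
\begin{equation}\label{eq:main}
k_I=\Bigl(\,2^{-|I|}\!\!\sum_{\sigma\in\OO(I\setminus i)}\!\!
e(\sigma)\Cov(Y_i,U_\sigma)\Bigr)\prod_{j\in I}b_j,
\qquad
|k_I|\le\frac{E_{|I|-1}}{2^{|I|}}\prod_{j\in I}|b_j| .
\end{equation}
For a hidden subset model, the factor in parentheses is $k_I^{(t)}$. If
moreover $b_j\ne0$ for all $j\in I$, then the bound is attained precisely
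in the following cases, where $J$ is the hidden subset:
\begin{itemize}
\item[(a)] $|I|$ is even, and $J\cap I$ is uniformly distributed on a pair
of complementary subsets of $I$;
\item[(b)] $|I|=3$, and $J\cap I$ is uniformly distributed on the four even
subsets of $I$, or on the four odd subsets of $I$.
\end{itemize}
\end{thm}

\begin{proof}
The polynomial \eqref{eq:mixture} is also the generating function
\eqref{eq:mgf} of the random variables $a_1,\ldots,a_n$ on $(\Omega,t)$.
Hence
$$
k_I=k_I(a)=2^{-|I|}\,k_I(Y)\prod_{j\in I}b_j .
$$
This step is the one behind \eqref{eq:SZ}, and it is a special case of
Brillinger's conditioning formula \cite{Br}. Now \eqref{eq:main} follows
from Theorems \ref{thm:expansion} and \ref{thm:bounded}.

In a hidden subset model, $(1+Y_j)/2$ is the indicator of $j\in J$, so
$2^{-|I|}k_I(Y)=k_I^{(t)}$. The two cases of equality are those of
Theorem~\ref{thm:bounded}. For (b), note that three fair signs with constant
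product are pairwise uncorrelated. They are therefore uniformly distributed
on the four sign vectors with that product.
\end{proof}

\begin{cor}\label{cor:range}
Let $|I|\ge2$ be even. The range of $k_I$ on $\mathcal M_A$ is an interval
$[-\rho,\rho]$ with $\rho\le E_{|I|-1}/2^{|I|}$. Equality holds if and only
if $A$ contains two sets whose symmetric difference contains $I$.
\end{cor}

\begin{proof}
The parameter space is compact and connected, and each $b_j$ ranges over
$[-1,1]$. So the range is a closed symmetric interval. A distribution $t$
as in Theorem~\ref{thm:main}(a) exists exactly under the stated condition.
\end{proof}

\begin{exmp}
Let $n=4$. The collection $A=\{\emptyset,12,13,14,23,24,34\}$ gives the
hyperdeterminant \cite[Example 6.2]{SZ}. It contains the complementary sets
$12$ and $34$, so $k_{1234}$ takes all values in $[-\frac18,\frac18]$ on
this model. The same holds for the secant model $\{\emptyset,1234\}$. On
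the tangential model $\{1,2,3,4\}$ the range is strictly smaller. \qed
\end{exmp}

\section{The conjecture of Bruno, Rota and Torney}

If $A$ consists of all subsets of $[n]$, and $a_i^{(0)}=0$, $a_i^{(1)}=1$,
then $X$ has the arbitrary distribution $t$. Theorem~\ref{thm:main} and the
compactness of the simplex thus give the following result, which contains
the conjecture of \cite{BRT}.

\begin{cor}\label{cor:BRT}
For all $n\ge2$ we have $\mathbf k_n^*\le E_{n-1}/2^n$, with equality if and
only if $n$ is even or $n=3$. For even $n$, the maximizers are the $2^{n-1}$
uniform distributions on pairs of complementary subsets of $[n]$.
\end{cor}

For $n=4,6,8,10$ we get
$\mathbf k_n^*=\frac18,\frac14,\frac{17}{16},\frac{31}4$. The same extremal
value, up to the factor $2^n$, was computed in \cite[Appendix E]{TGGG} as a
connected correlator of the GHZ state. Observables on distinct sites commute
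and so have a joint distribution. Hence Theorem~\ref{thm:bounded} shows, for
even $n$ and observables of norm at most one, that no quantum state has a
larger $n$-partite connected correlator.

For odd $n$ the fair coin has cumulant zero, but a small bias recovers
almost all of the bound. Let $\kappa_n(t)$ be the value of $k_{[n]}$ when
$X_1=\cdots=X_n$ and $\E X_1=t$. This is the polynomial of
\cite[Example 5.3]{SZ}.

\begin{prop}\label{prop:coin}
As $n\to\infty$ through odd values,
$$
\max_{0\le t\le1}|\kappa_n(t)|=\frac{2\,(n-1)!}{\pi^n}
\Bigl(\cos^{n+1}\frac{\pi}{2n+2}+O(3^{-n})\Bigr).
$$
Consequently $\mathbf k_n^*\sim E_{n-1}/2^n\sim2(n-1)!/\pi^n$ as
$n\to\infty$ through all integers.
\end{prop}

\begin{proof}
We have $\kappa_n(0)=\kappa_n(1)=0$. Put $t=(1+\tanh h)/2$. Then
$\E e^{s(2X_1-1)}=\cosh(h+s)/\cosh h$, and the partial fraction expansion
of $\tanh$ gives
$$
2^n\kappa_n(t)=\tanh^{(n-1)}(h)
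=(n-1)!\sum_{\nu\in2\mathbb Z+1}\bigl(h-\mathrm i\nu\pi/2\bigr)^{-n}.
$$
The terms with $|\nu|\ge3$ sum to $(2/\pi)^nO(3^{-n})$, uniformly in $h$.
With $h=\frac\pi2\tan\theta$ and $|\theta|<\frac\pi2$, the terms
$\nu=\pm1$ sum to $\pm2(2/\pi)^n\cos^n\theta\,\sin n\theta$. The critical
points of this function are given by $\cos((n+1)\theta)=0$, and there
$|\sin n\theta|=\cos\theta$. Its absolute value is therefore largest at
$\theta=\pm\pi/(2n+2)$. The last assertion follows from
Corollary~\ref{cor:BRT} and \eqref{eq:zigzag}, because
$\cos^{n+1}(\pi/(2n+2))\to1$.
\end{proof}

\section{Cumulants of odd order}

For odd $n$, the upper and lower bounds of Section 4 differ by a factor
$1+O(1/n)$. We now show that the lower bound is eventually exact.
Throughout this section $Y_i=2X_i-1$, so the $Y_i$ are signs, and $\eps$ is
the sign of $k_{[n]}(Y)$. We begin with the optimality conditions.

\begin{lem}\label{lem:opt}
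Suppose that the distribution $p$ on $\{\pm1\}^n$ maximizes $|k_{[n]}(Y)|$.
Then every $y$ in the support of $p$ satisfies
$$
W_{[n]}(y)=0\qquad\text{and}\qquad
\eps\,y_i\,W_{[n]\setminus i}(y)\ge0\quad\text{for all }i .
$$
\end{lem}

\begin{proof}
Move $p$ along the segment towards the point mass at any
$y\in\{\pm1\}^n$. The initial derivative of $\log M$ is
$\prod_i(1+x_iy_i)/M-1$, so that of $k_{[n]}(Y)$ is $W_{[n]}(y)$. Hence
$\eps W_{[n]}\le0$ on $\{\pm1\}^n$. Since $\E w_{[n]}=0$, the polynomial
$W_{[n]}$ vanishes on the support. By \eqref{eq:wick}, $W_I$ is affine in
each $y_i$, with $\partial W_I/\partial y_i=W_{I\setminus i}$ for $i\in I$.
So reversing $y_i$ adds $-2y_iW_{[n]\setminus i}(y)$ to $W_{[n]}(y)$. This
gives the inequality.
\end{proof}

Put $\lambda_d=d!\,(2/\pi)^d$. By \eqref{eq:zigzag} we have
$E_d/\lambda_d\to4/\pi$, so there is a constant $C$ with
$E_d\le C\lambda_d$ for all $d$. For $|I|=d$ we can rewrite \eqref{eq:wick}
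as
\begin{equation}\label{eq:average}
\frac{W_I(y)}{\lambda_d}=\sum_{r=0}^d\frac{(\pi/2)^r}{r!}\,
\binom dr^{-1}\!\!\sum_{B\subseteq I,\ |B|=r}\!\!
y_B\,\frac{c_{I\setminus B}}{\lambda_{d-r}} .
\end{equation}
Together with \eqref{eq:wbound}, this shows that
\begin{equation}\label{eq:sup}
|W_I(y)|\le Ce^{\pi/2}\lambda_{|I|}\qquad\text{for all }y\in\{\pm1\}^n .
\end{equation}
For $i\notin I$, the coefficient of $x_i$ in $1/M$ is
$-\E[Y_ie^{Z_0}]/M_0^2$ by \eqref{eq:split}, and so
$c_{I\cup i}=-\sum_{B\subseteq I}\langle Y_i,w_B\rangle\,c_{I\setminus B}$.
Using \eqref{eq:wbound} and \eqref{eq:zigzag}, we conclude that
\begin{equation}\label{eq:exchange}
|c_{I\cup i}-c_{I\cup j}|\le2E_{|I|+1}\,\|Y_i-Y_j\|
\qquad\text{for }I\ne\emptyset\text{ and }i,j\notin I .
\end{equation}

The next lemma is a stable version of the equality case in
Theorem~\ref{thm:bounded}.

\begin{lem}\label{lem:stable}
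Consider a sequence of distributions on $\{\pm1\}^n$, with $n\to\infty$,
such that $|k_{[n]}(Y)|/E_{n-1}\to1$. After replacing some $Y_i$ by $-Y_i$,
there are signs $V=V^{(n)}$ with $\E V\to0$ and $\max_i\|Y_i-V\|\to0$.
\end{lem}

\begin{proof}
Put $d=n-1$ and $|k_{[n]}(Y)|=(1-\delta)E_d$, so $\delta\ge0$ and
$\delta\to0$. For each $i$, the numbers $q(\sigma)=e(\sigma)/E_d$ form a
probability distribution on $\OO([n]\setminus i)$. By \eqref{eq:expansion}
we have $\sum_\sigma q(\sigma)\langle\eps QY_i,U_\sigma\rangle=1-\delta$.
All vectors here have norm at most $1$. Hence $\|QY_i\|\ge1-\delta$, and
\begin{equation}\label{eq:close}
(\E Y_i)^2\le2\delta,\quad
\sum_\sigma q(\sigma)\|U_\sigma-\eps QY_i\|^2\le2\delta,\quad
\Bigl\|\frac{w_{[n]\setminus i}}{E_d}-\eps QY_i\Bigr\|^2\le2\delta .
\end{equation}
The third inequality follows from the second by convexity, after applying
$Q$.

We first prove the assertion on average over the indices. Take $i=n$, and
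let $\OO'$ be the set of $\sigma\in\OO([n-1])$ that end with three
singletons. For $d\ge4$,
$$
q(\OO')=\frac{d(d-1)(d-2)E_{d-3}}{8E_d}\;\longrightarrow\;\frac{\pi^3}{64}.
$$
The merging map $\sigma\mapsto\sigma'$ is six-to-one on $\OO'$, and
$q(\sigma')=2q(\sigma)$ because $E_3=2$. So \eqref{eq:close} implies
$$
\sum_{\sigma\in\OO'}q(\sigma)\|U_\sigma-U_{\sigma'}\|^2
\le2\,(2\delta+3\cdot2\delta)=16\,\delta .
$$
Conditionally on $\OO'$, the last two singletons form a uniformly random
pair $j\ne l$ in $[n-1]$. By \eqref{eq:merge}, the average of
$\|Q(Y_jY_l)\|^2$ over these pairs is $O(\delta)$. Choose $l$ for which the
average over $j$ is $O(\delta)$, and put $V=Y_l$. Then $\E V\to0$. Reverse
variables so that $\rho_j=\E Y_jV\ge0$ for all $j\in[n]$. This preserves
the hypothesis, and hence \eqref{eq:close}. Since
$$
\|Y_j-V\|^2=2(1-\rho_j)\le2(1-\rho_j^2)=2\,\|Q(Y_jV)\|^2,
$$
we obtain $\frac1n\sum_{j=1}^n\|Y_j-V\|\to0$.

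Now let $i$ be arbitrary and $I=[n]\setminus i$. Changing one argument of
$W_I$ at a time and using \eqref{eq:sup}, we find that
$$
\|w_I-W_I(V,\ldots,V)\|\le Ce^{\pi/2}\lambda_{d-1}\sum_j\|Y_j-V\|=o(E_d),
$$
uniformly in $i$. The variable $W_I(V,\ldots,V)$ lies in the span of $1$
and $V$. By \eqref{eq:close}, the distance from $Y_i$ to this span tends to
zero uniformly in $i$. The Gram matrix of $1,V$ tends to the identity, so
$(\E Y_i)^2+\rho_i^2\to1$ uniformly. Thus $\min_i\rho_i\to1$.
\end{proof}

\begin{thm}\label{thm:odd}
For all sufficiently large odd $n$, every distribution that maximizes
$|k_{[n]}|$ is supported on a pair of complementary subsets of $[n]$. Hence
$$
\mathbf k_n^*=\max_{0\le t\le1}|\kappa_n(t)|
=\frac{2\,(n-1)!}{\pi^n}\Bigl(\cos^{n+1}\frac{\pi}{2n+2}+O(3^{-n})\Bigr).
$$
\end{thm}

\begin{proof}
Suppose that for infinitely many odd $n$ there is a maximizer that is not
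supported on such a pair. By Proposition~\ref{prop:coin},
Lemma~\ref{lem:stable} applies to this sequence. We may thus assume that
$\E V\to0$ and $\max_i\|Y_i-V\|\to0$, and also that $\eps$ is constant
along the sequence.

We first show that the Appell polynomials have a scaling limit. For fixed
$r$, the numbers $c_{[n]\setminus D}/\lambda_{n-r}$ with $|D|=r$ lie in
$[-C,C]$. By at most $r$ applications of \eqref{eq:exchange}, any two of
them differ by $o(1)$, uniformly. After passing to a diagonal subsequence,
they converge for each $r$ to a limit $\gamma_r$, uniformly in $D$. Put
$$
F(u)=\sum_{r\ge0}\gamma_r\frac{u^r}{r!},\qquad
u(y)=\frac{\pi}{2n}\sum_{i=1}^ny_i .
$$
The function $F$ is entire, and $|F^{(\ell)}(u)|\le Ce^{|u|}$ for all
$\ell\ge0$. For each fixed $\ell$ we claim that
\begin{equation}\label{eq:limit}
W_{[n]\setminus D}(y)/\lambda_{n-\ell}=F^{(\ell)}(u(y))+o(1),
\end{equation}
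uniformly over $|D|=\ell$ and $y\in\{\pm1\}^n$. Indeed, for fixed $r$, the
average of $y_B$ over the $r$-subsets $B$ of $[n]\setminus D$ is
$(\frac1n\sum_iy_i)^r+O(1/n)$, as one sees by comparing sampling with and
without replacement. So the $r$-th term of \eqref{eq:average} is
$\gamma_{\ell+r}u(y)^r/r!+o(1)$. It is bounded by $C(\pi/2)^r/r!$, which is
summable in $r$. This proves \eqref{eq:limit}.

Next we identify $F$. We have $\|u(Y)-\frac\pi2V\|\to0$ and $\E V\to0$.
Evaluate \eqref{eq:limit} at $Y$ and take expectations. By
\eqref{eq:wickcum} this gives
$$
F^{(\ell)}(\pi/2)+F^{(\ell)}(-\pi/2)=0\qquad\text{for all }\ell\ge0 .
$$
Hence $F(u+\pi)=-F(u)$ identically, so $F$ is $2\pi$-periodic with mean
zero. Its Fourier coefficients satisfy
$|m|^\ell|\widehat F(m)|\le Ce^\pi$ for all $\ell$, so they vanish for
$|m|\ge2$. Therefore $F(u)=\alpha\cos u+\beta\sin u$.

By Lemma~\ref{lem:opt} and \eqref{eq:limit}, we have $F(u(y))=o(1)$
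uniformly on the support. The support contains points with
$u(y)\to\pi/2$, so $\beta=0$. Further, by \eqref{eq:wickcum},
$$
\frac{4\eps}{\pi}=\lim\frac{k_{[n]}(Y)}{\lambda_{n-1}}
=\lim\frac{\langle Y_n,w_{[n-1]}\rangle}{\lambda_{n-1}}
=\frac{F'(\pi/2)-F'(-\pi/2)}2=-\alpha .
$$
In particular $\alpha\neq0$. It follows that $\cos u(y)\to0$, and so
$|\sin u(y)|\to1$, uniformly on the support. The case $\ell=1$ of
\eqref{eq:limit} now reads
$$
\eps\,W_{[n]\setminus i}(y)/\lambda_{n-1}=\tfrac4\pi\sin u(y)+o(1),
$$
uniformly in $i$ and $y$. For large $n$, the inequality in
Lemma~\ref{lem:opt} therefore forces every coordinate of a support point
$y$ to have the sign of $\sin u(y)$. So the support is contained in
$\{\pm(1,\ldots,1)\}$, a contradiction.

Reversing variables takes any complementary pair to $\{\emptyset,[n]\}$ and
preserves $|k_{[n]}|$. The formula for $\mathbf k_n^*$ now follows from
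Proposition~\ref{prop:coin}.
\end{proof}

\begin{exmp}
The conclusion of Theorem~\ref{thm:odd} fails for $n=3$. There
$\max_t|\kappa_3(t)|=1/(6\sqrt3)$, while the parity distributions of
Theorem~\ref{thm:main}(b) reach $1/8$. For $n=5$ we have
$\max_t|\kappa_5(t)|=0.1276\ldots$, and our results give
$0.1276<\mathbf k_5^*<5/32$. \qed
\end{exmp}

The proof of Theorem~\ref{thm:odd} uses compactness and gives no explicit
threshold. It leaves $\mathbf k_n^*$ undetermined for finitely many odd
$n\ge5$. We expect that $n=3$ is the only exception.

\begin{conj}
For every odd $n\ge5$ we have
$\mathbf k_n^*=\max_{0\le t\le1}|\kappa_n(t)|$.
\end{conj}

\end{document}
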